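# Finite interpolation with minimum uniform norm: a proof by perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a bounded holomorphic function has the least norm compatible with its values at finitely many points. Amar and Thomas proved that the boundary set where its modulus approaches that norm has a hull containing enough of the points to determine the norm. We deduce this theorem, and its version for representing measures, from one explicit perturbation of the function. The argument works on every bounded domain, without the approximation hypothesis of the original.

## 0. Introduction and statement of results

Let $\Omega\subset\mathbb C^n$ be a bounded domain, $a=\{a_1,\dots,a_N\}$ a set of distinct points of $\Omega$, and $v_1,\dots,v_N$ complex numbers. A function $h\in H^\infty(\Omega)$ *interpolates on* $s\subset a$ if $h(a_j)=v_j$ whenever $a_j\in s$. Put
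$$
m(s):=\inf\{\|h\|_\infty : h \text{ interpolates on } s\},\qquad m:=m(a). \tag{1}
$$
A *solution* is a function of norm $m$ which interpolates on $a$. Solutions exist by normal families.

For example, take the points $(0,0)$ and $(\frac12,0)$ in the unit ball of $\mathbb C^2$, with the values $0$ and $\frac12$. By Schwarz's lemma, $z_1$ is a solution. Its modulus approaches $1$ only along a circle, but that circle bounds a disk through both points. The theorem of Amar and Thomas [AT] is the general form of this observation. We follow their terminology.

**Definition.** For $h\in H^\infty(\Omega)$ and $\xi\in\partial\Omega$, set
$$
|h|^*(\xi):=\limsup_{\Omega\ni z\to\xi}|h(z)|,\qquad
M(h):=\{\xi\in\partial\Omega : |h|^*(\xi)=\|h\|_\infty\}.
$$

The function $|h|^*$ is upper semicontinuous, so it has a maximum on each nonempty compact subset of $\partial\Omega$. The maximum principle reads
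$$
\|h\|_\infty=\max_{\partial\Omega}|h|^*. \tag{2}
$$
Thus $M(h)$ is compact and nonempty.

**Definition.** A set $a'\subset a$ is *sufficient* if $m(a')=m$. It is *minimal sufficient* if, in addition, none of its proper subsets is sufficient. A point $b\in a$ is *active* if $m(a\setminus\{b\})<m$.

Minimal sufficient sets exist because $a$ is finite, and each of them contains all the active points. We assume that the $v_j$ are not all zero, so that $m>0$ and sufficient sets are nonempty. (Otherwise the only solution is $f=0$, we have $M(f)=\partial\Omega$, and the results below hold trivially with $a'=a$.)

Write $A(\Omega):=H^\infty(\Omega)\cap\mathcal C(\overline\Omega)$. The $A(\Omega)$-*hull* of a compact set $K\subset\overline\Omega$ is
$$
K^\wedge_{A(\Omega)}:=\{z\in\overline\Omega : |u(z)|\le\max_K|u| \text{ for all } u\in A(\Omega)\}.
$$

**Theorem 1.** *Let $\Omega$ be any bounded domain, $f$ a solution, and $a'$ a minimal sufficient set. Then*
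$$a'\subset[M(f)]^\wedge_{A(\Omega)}.$$
*In particular, this hull meets $a$ and contains every active point.*

**Representing measures**

A probability measure $\nu$ on $\overline\Omega$ *represents* $z\in\Omega$ if $\int u\,d\nu=u(z)$ for all $u\in A(\Omega)$. The *hull* $\mathcal E_\mu$ of a measure $\mu$ is the set of points of $\Omega$ which have a representing measure absolutely continuous with respect to $\mu$.

**Theorem 2.** *Under the same hypotheses, there is a probability measure $\mu$ supported on $M(f)$ such that $a'\subset\mathcal E_\mu$.*

These statements contain Theorems 1 and 5 of [AT]. There they are obtained for some sufficient set, on domains with the following *property $(A)$*: each $g\in H^\infty(\Omega)$ is a locally uniform limit of functions $g_k\in A(\Omega)$ with $\sup_U|g_k|\to\sup_U|g|$ for every open $U\subset\Omega$. All references to [AT] are to the arXiv text; we have not compared it with the journal version.

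The proof in [AT] is the only earlier one known to us. It transfers the problem to $A(\Omega)$, chooses a dual extremal measure $\mu$, and locates its support through a weak\* limit in $L^\infty(\mu)$. It then finds $a'$ by representing a quotient algebra on a subspace of $H^2(\mu)$, a method of Amar (compare also [CLW]). The statement about hulls comes last.

We go in the opposite order. If a point of $a'$ lay outside the hull, a function of the form
$$
f+t\,(1-u^k)(g-f)
$$
would interpolate on $a'$ with norm less than $m$. Checking this takes only (2) and the triangle inequality. Theorem 2 then follows by the standard construction of representing measures [Ga, Chap. II].

Two classical ideas enter. Lemma 3 is the convexity argument behind Kolmogorov's criterion for best uniform approximation [Ko], and taking high powers of a separating function is a familiar device from uniform algebras. Our contribution is to combine them with the minimality of $a'$.

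Section 1 contains the whole proof. Section 2 is a complement, which recovers the additional properties of the measure constructed in [AT].

## 1. Proof of Theorems 1 and 2

**Lemma 3.** *Let $f$ be a solution and $a'$ a sufficient set. If $h$ interpolates on $a'$, then $|h|^*\ge m$ at some point of $M(f)$.*

*Proof.* Otherwise the compact set $L:=\{\xi\in\partial\Omega:|h|^*(\xi)\ge m\}$ misses $M(f)$, so $|f|^*\le m-\delta$ on $L$ for some $\delta>0$. Choose $0<t<1$ with $t\|h\|_\infty<\delta$, and let $F:=(1-t)f+th$. Then
$$
\begin{aligned}
|F|^*&\le m-\delta+t\|h\|_\infty<m &&\text{on } L,\\
|F|^*&\le(1-t)m+t|h|^*<m &&\text{on } \partial\Omega\setminus L.
\end{aligned}
$$
By (2), $\|F\|_\infty<m$. Since $F$ interpolates on $a'$, this contradicts $m(a')=m$. ∎

*Proof of Theorem 1.* Suppose that $b\in a'$ lies outside the hull. Then there is $u\in A(\Omega)$ with $u(b)=1$ and $r:=\max_{M(f)}|u|<1$. By minimality, there is $g$ interpolating on $a'\setminus\{b\}$ with $\|g\|_\infty<m$. For an integer $k\ge1$, put
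$$
h:=g+u^k(f-g).
$$
This function equals $f$ at $b$, where $u=1$, and at the other points of $a'$, where $g=f$. So it interpolates on $a'$. But for $k$ large,
$$
|h|^*\le\|g\|_\infty+2m\,r^k<m\quad\text{on } M(f),
$$
contrary to Lemma 3. ∎

*Proof of Theorem 2.* Let $K:=M(f)$ and $b\in a'$. By Theorem 1, the map $u|_K\mapsto u(b)$ is a well-defined linear form of norm $1$ on $A(\Omega)|_K\subset\mathcal C(K)$. By the Hahn–Banach and Riesz theorems, it is given by a measure $\nu_b$ on $K$ of total variation $1$. Taking $u=1$ gives $\nu_b(K)=1$, so $\nu_b$ is a probability measure. Let $\mu$ be the average of the $\nu_b$ over $b\in a'$. Then $\nu_b\ll\mu$ for each $b$, so $a'\subset\mathcal E_\mu$. ∎

**Remark.** The only properties of $\partial\Omega$ used above are compactness and (2). Both theorems therefore hold with $M(f)\cap S$ in place of $M(f)$, for any compact $S\subset\partial\Omega$ such that $\|h\|_\infty=\max_S|h|^*$ for all $h\in H^\infty(\Omega)$. In the polydisk one can take the torus $S=\mathbb T^n$, by the maximum principle on smaller concentric polydisks. This gives the form of the theorem quoted in [BC, Section 1].

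## 2. Questions of uniqueness

The measure of [AT] does not depend on the solution, and all solutions coincide on its hull [AT, Proposition 11]. To get the first property, apply Theorem 2 to the function $f_0$ of the next lemma, which is stated as Lemma 2 in [AT].

**Lemma 4.** *There is a solution $f_0$ such that $M(f_0)\subset M(f)$ for every solution $f$.*

*Proof.* The sets $M(f)$ are closed, so by Lindelöf's theorem there are solutions $f_1,f_2,\dots$ with $\bigcap_kM(f_k)=\bigcap_fM(f)$. The function $f_0:=\sum_{k\ge1}2^{-k}f_k$ is a solution. The inequality $|f_0|\le(1-2^{-k})m+2^{-k}|f_k|$ gives $M(f_0)\subset M(f_k)$ for each $k$. ∎

For the second property we use a dual extremal measure, as [AT] does; Lemma 3 lets us construct it directly on $M(f_0)$. Only here is approximation needed, and a weak consequence of $(A)$ is enough.

**Proposition 5.** *Suppose that each $g\in H^\infty(\Omega)$ is the pointwise limit on $\Omega$ of functions $g_k\in A(\Omega)$ with $\|g_k\|_\infty\to\|g\|_\infty$. Let $a'$ be minimal sufficient. Then there is a probability measure $\mu$ on $M(f_0)$ such that $a'\subset\mathcal E_\mu$ and all solutions coincide on $\mathcal E_\mu$.*

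*Proof.* Number the points so that $a'=\{a_1,\dots,a_d\}$, and choose polynomials $p_j$ with $p_j(a_i)=\delta_{ij}$ for $1\le i,j\le d$. Let $P:=\sum_{j\le d} v_jp_j$, and let $J$ be the space of functions in $A(\Omega)$ which vanish on $a'$.

By Lemma 3, the distance $\rho$ from $P$ to $J$ in $\mathcal C(M(f_0))$ is at least $m$. The Hahn–Banach and Riesz theorems give a probability measure $\mu$ on $M(f_0)$ and a unimodular Borel function $\theta$ such that $\theta\,d\mu$ annihilates $J$ and $\int P\theta\,d\mu=\rho$. With $c_j:=\int p_j\theta\,d\mu$, we get
$$
\int h\theta\,d\mu=\sum_{j\le d}c_jh(a_j)\quad\text{for } h\in A(\Omega),
\qquad \sum_{j\le d}c_jv_j=\rho\ge m. \tag{3}
$$
Hence $|\sum c_jh(a_j)|\le\|h\|_\infty$ for $h\in A(\Omega)$, and by approximation for $h\in H^\infty(\Omega)$. The set $\{a_j:c_j\ne0\}$ is therefore sufficient. By minimality, no $c_j$ vanishes.

Fix $j\le d$. A classical projection argument (see [Ga, Chap. II]) now yields a representing measure for $a_j$. Let $C$ be the closure in $L^2(\mu)$ of the affine space $\{u\in A(\Omega):u(a_j)=1\}$, and let $q$ be its element of least norm. By (3) and continuity, $\int qp_j\theta\,d\mu=c_j$, so $q\neq0$. If $h\in A(\Omega)$ vanishes at $a_j$, then $q+\lambda hq\in C$ for all $\lambda\in\mathbb C$. Thus $hq\perp q$, that is, $\int h|q|^2d\mu=0$. So $|q|^2d\mu/\|q\|_{L^2(\mu)}^2$ represents $a_j$, and $a_j\in\mathcal E_\mu$.

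Finally, let $f$ be any solution, and let $g_k\in A(\Omega)$ approximate it as in the hypothesis. By (3),
$$
\int|g_k-m\bar\theta|^2d\mu\le\|g_k\|_\infty^2+m^2-2m\operatorname{Re}\sum_{j\le d}c_jg_k(a_j)
\longrightarrow 2m(m-\rho)\le0 .
$$
Along a subsequence, then, $g_k\to m\bar\theta$ $\mu$-almost everywhere. If $z\in\mathcal E_\mu$ is represented by $\nu_z\ll\mu$, dominated convergence gives
$$
f(z)=\lim_k\int g_k\,d\nu_z=m\int\bar\theta\,d\nu_z .
$$
The right-hand side does not depend on $f$. ∎

## References

[AT] E. Amar and P. J. Thomas, *Finite interpolation with minimum uniform norm in $\mathbb C^n$*, J. Funct. Anal. 170 (2000), 512–525; arXiv:math/9712245.

[BC] G. Bharali and V. S. Chandel, *Pick interpolation on the polydisc: small families of sufficient kernels*, arXiv:1610.01080.

[CLW] B. Cole, K. Lewis and J. Wermer, *Pick conditions on a uniform algebra and von Neumann inequalities*, J. Funct. Anal. 107 (1992), 235–254.

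[Ga] T. W. Gamelin, *Uniform Algebras*, Prentice-Hall, Englewood Cliffs, 1969.

[Ko] A. N. Kolmogorov, *A remark on the polynomials of P. L. Chebyshev deviating the least from a given function*, Uspekhi Mat. Nauk 3 (1948), no. 1, 216–221.

*Keywords:* Pick–Nevanlinna interpolation, maximum modulus sets, hulls, representing measures.

*Mathematics Subject Classification:* Primary 32E30; Secondary 32E20, 46J15.
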